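# Supersingular varieties, integral motives and finite generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a supersingular abelian variety or a supersingular Fermat hypersurface, of any dimension, over a large enough field of characteristic $p$. We prove that once $p$ alone is inverted, the Chow motive of $X$ is a direct summand of a sum of Tate twists of the motive of one elliptic curve. Over a finite field, this gives Bass's finite generation conjecture for $X$ away from $p$, with a closed formula for all the higher Chow groups. It also follows that the Griffiths groups of $X$ are killed by a power of $p$ in every codimension, and that a supersingular Fano Fermat hypersurface of degree less than $p$ has an integral decomposition of the diagonal.

## Introduction

Let $X$ be a smooth projective variety of dimension $d$ over a finite field of characteristic $p$. Bass's conjecture [Ba] predicts that the groups $K_j(X)$ are finitely generated. Its motivic form says the same of the higher Chow groups $CH^n(X,j)$. Both are known for curves.

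In higher dimension, these groups are known modulo torsion for varieties of abelian type satisfying the Tate conjecture, by work of Soulé [So] and Kahn [K1]. Kahn also obtains the finite generation of $CH^2$. The torsion is a separate problem. It can be compared with étale cohomology when $n\le j+2$, by the norm residue theorem, and when $n\ge d$, by Kerz and Saito [KS]. Very little is known in the range

$$j+2<n<d;\tag{$*$}$$

see [GKR, Conjecture 1.5] and the discussion there. Even the Tate and Beilinson conjectures, of which a proof is announced in [Su], are not known to bound the torsion throughout this range.

In this paper we compute all these groups, away from $p$, for the two classical families of supersingular varieties. Put $\Lambda=\mathbf Z[1/p]$, and write $\mathbf L$ for the Lefschetz motive.

**Definition 1.** Let $k$ be any field of characteristic $p$, and let $E$ be an elliptic curve over $k$ with $\operatorname{End}_k(E)$ of rank $4$. We denote by $S(k)$ the class of smooth projective $k$-varieties whose Chow motive with coefficients in $\Lambda$ is a direct summand of a finite sum of motives $M(E)\otimes\mathbf L^i$, $i\in\mathbf Z$.

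**Theorem 1** (Theorems 2.2 and 3.4). *The class $S(k)$ is stable under products. It contains:*

*a) every abelian variety which is $k$-isogenous to a power of $E$;*

*b) every Fermat hypersurface*
$$X^d_m:\quad x_0^m+\dots+x_{d+1}^m=0$$
*such that $m$ divides $q+1$ for a power $q$ of $p$. Here $k\supset\mathbf F_{q^2}$, and $E$ comes from a curve over $\mathbf F_{q^2}$ with Frobenius $-q$.*

Every supersingular abelian variety satisfies a) after a finite extension of its base field. The hypersurfaces in b) are the supersingular Fermat varieties of Tate [T1] and Shioda–Katsura [SK].

Write $b_i$ for the Betti numbers of $X$, $M_1(E)$ for the weight one part of $M(E)$, and $R=\operatorname{End}(E)\otimes\Lambda$.

**Theorem 2** (Theorem 2.3). *For $X\in S(k)$ there are projective right $R$-modules $P_i$ of rank $b_{2i+1}/2$ such that, with coefficients in $\Lambda$,*
$$M(X)\simeq\bigoplus_{i\ge0}(\mathbf L^i)^{\oplus b_{2i}}\ \oplus\ \bigoplus_{i\ge 0}\bigl(P_i\otimes_RM_1(E)\bigr)\otimes\mathbf L^i .$$

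When $k$ is finite, the Frobenius of $E$ is an integer $\pi$ with $\pi^2=|k|$.

**Corollary 1** (Corollary 4.2). *Let $k$ be finite and $X\in S(k)$. For all $n\geq 0$ and $j>0$,*
$$CH^n(X)\otimes\Lambda\simeq\Lambda^{b_{2n}}\oplus\bigl(\mathbf Z/(\pi-1)\bigr)^{b_{2n-1}},\qquad CH^n(X,j)\otimes\Lambda\simeq\bigl(\mathbf Z/(\pi^{j+1}-1)\bigr)^{b_{2n-j-1}}.$$
*The $\Lambda$-module $K_0(X)\otimes\Lambda$ is finitely generated, and $K_j(X)\otimes\Lambda$ is finite for $j>0$.*

To our knowledge, these are the first abelian varieties, and the first hypersurfaces of general type, of arbitrarily large dimension for which the range $(*)$ is covered at every prime other than $p$.

**Corollary 2** (Corollary 4.3). *Let $X\in S(k)$ and let $K\supset k$ be algebraically closed. In every codimension, the Griffiths group of $X_K$ is killed by a power of $p$. The unramified cohomology of $X_K$, with finite coefficients prime to $p$, vanishes in all degrees $\ge2$.*

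For supersingular abelian varieties over $\overline{\mathbf F}_p$, Gordon and Joshi [GJ] showed that the Griffiths group in codimension $2$ is $p$-primary. Its $p$-part is studied in [Gr]. Unramified cohomology of degree $3$ is treated by Scavia and Suzuki [SS, §6].

**Corollary 3** (Corollary 4.4). *Let $X^d_m$ be as in Theorem 1 b), with $d\ge2$ and $p>m$. Then $X^d_m$ has an integral decomposition of the diagonal if and only if it is Fano, that is, $m\le d+1$.*

Thus every Fano pair $(d,m)$ with $d\ge 2$, including those of index one, is realised by a smooth hypersurface with a decomposition of the diagonal, in infinitely many characteristics. An example is the Fermat quartic threefold for $p\equiv3\pmod 4$, $p\ge7$. Over $\mathbf C$, the very general quartic threefold has no such decomposition [CTP], while Fermat cubics have one [CT].

With rational coefficients these results are known: see Fakhruddin [Fa] for the Chow groups and Fu–Li [FL] for the motive of a supersingular abelian variety. Our contribution is the removal of the denominators. We do not treat the prime $p$; §5 says what remains open.

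The proof has three ingredients.

The first is that a summand of the motive of a product of two curves vanishes if its integral cohomology does. Kimura's nilpotence theorem makes it torsion, and the Merkurjev–Suslin theorem then kills it. This use of Merkurjev–Suslin is not new: compare [GO], [K2] and [RS].

The second is the classical factorisation of Jacobi sums into Gauss sums, whose geometric forms appear in [An] and [OY]. It relates $X^d_m$ to the fibre powers of the family of curves $y^p-y=sx^m$.

The third handles the primes dividing $m$, where one cannot average over $\mu_m$. The endomorphism lattice of the Jacobian in this family is stably a permutation module for $\mu_m$. Hence the tensor square of its weight one motive is Artin–Tate, with no denominator other than $p$, and all fibre powers reduce to curves.

In §1 we study squares of supersingular curves. In §2 we treat abelian varieties and prove Theorem 2. Fermat hypersurfaces occupy §3, and the corollaries are proved in §4. The appendix contains the lattice computation needed in §3.

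## 1. Squares of supersingular curves

Fix a prime $\ell\ne p$. In this section $K$ is an extension of $k$, and motives are Chow motives over $K$ with coefficients in $\mathbf Z_\ell$: Chow groups are tensored with $\mathbf Z_\ell$.

The functor $X\mapsto M(X)$ is covariant, so that
$$\operatorname{Hom}(M(X),\mathbf L^n)=CH^n(X),\qquad \operatorname{Hom}(\mathbf L^n,M(X))=CH_n(X).$$
We say that $M$ is *built from* $N$ if it is a direct summand of a finite sum of motives $N\otimes\mathbf L^i$, $i\in\mathbf Z$.

A *curve* is smooth, projective and geometrically connected, with a chosen rational point. A curve $D$ with Jacobian $J$ has a decomposition $M(D)=\mathbf 1\oplus M_1(D)\oplus\mathbf L$. By Poincaré duality and the theory of divisorial correspondences [Mi, Cor. 6.3],
$$M_1(D)^\vee\simeq M_1(D)\otimes\mathbf L^{-1},\qquad \operatorname{Hom}(M_1(D),M_1(D'))=\operatorname{Hom}_K(J,J')\otimes\mathbf Z_\ell .\tag{1.1}$$
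The geometric $\ell$-adic homology of $M_1(D)$ is $T_\ell J$.

We use the following two theorems.

**1.1. Theorem** ([Ki], [AK, Prop. 9.1.14]). *If $Y$ is a product of curves, the numerically trivial correspondences form a nilpotent ideal in $CH^{\dim Y}(Y\times Y)\otimes\mathbf Q$.*

This ideal is the kernel of a $\mathbf Q$-valued pairing, so the same statement holds over $\mathbf Q_\ell$.

**1.2. Theorem** ([MS]; see [GL] for this form). *For a smooth $K$-variety $V$, the map from motivic to étale cohomology*
$$H^3(V,\mathbf Z/\ell(2))\to H^3_{\text{ét}}(V,\mu_\ell^{\otimes2})$$
*is injective.*

**1.3. Lemma.** *Let $Y$ be a product of two curves. An idempotent $e\in\operatorname{End}(M(Y))$ which acts as zero on $H^*(Y_{\bar K},\mathbf Z_\ell)$ is zero.*

**Proof.** We may assume $K$ perfect, since $p$ is invertible in $\mathbf Z_\ell$. By Theorem 1.1, $e$ is killed by a power of $\ell$.

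Let $N$ be the image of $e$, and put $Q=N\otimes M(Y)$, a summand of $M(Y\times Y)$. By duality, $e$ lies in $\operatorname{Hom}(N,M(Y))=CH^2(Q)$. It suffices to show that this group has no $\ell$-torsion.

The groups and maps below are defined on Voevodsky's triangulated category, which contains the effective Chow motives [MVW]. They therefore make sense for $Q$.

The geometric cohomology of $Y$ is torsion-free, so $H^*_{\text{ét}}(Q_{\bar K},\mathbf Z/\ell)=0$ by the Künneth formula. The Hochschild–Serre spectral sequence gives $H^3_{\text{ét}}(Q,\mu_\ell^{\otimes 2})=0$. By Theorem 1.2, $H^3(Q,\mathbf Z/\ell(2))=0$. We conclude by the exact sequence
$$H^3(Q,\mathbf Z/\ell(2))\to CH^2(Q)\xrightarrow{\ \ell\ }CH^2(Q).\qquad\square$$

**1.4. Lemma.** *If $A$ and $A'$ are $K$-isogenous to powers of $E$, the map*
$$\operatorname{Hom}_K(A,A')\otimes\mathbf Z_\ell\to\operatorname{Hom}_{\mathbf Z_\ell}(T_\ell A,T_\ell A')$$
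*is bijective.*

**Proof.** It is injective modulo $\ell$, because a homomorphism killing $A[\ell]$ is divisible by $\ell$. Both sides are free of rank $4\dim A\dim A'$. $\square$

**1.5. Proposition.** *Let $D$ be a curve over $K$ with Jacobian $J$. Let $K'/K$ be a finite Galois extension, with group $G$, over which $J$ is isogenous to a power of $E$. Suppose that the $G$-module*
$$H=\operatorname{End}_{K'}(J)\otimes\mathbf Z_\ell$$
*is a direct summand of $\mathbf Z_\ell^{\,r}\oplus\mathbf Z_\ell[G]^{r'}$. Then $M_1(D)^{\otimes2}$ is a direct summand of $P\otimes\mathbf L$, where $P=\mathbf 1^{r}\oplus M(\operatorname{Spec}K')^{r'}$.*

**Proof.** Write $\rho$ for geometric $\ell$-adic homology, and put
$$N=M_1(D)^{\otimes2}\otimes\mathbf L^{-1}\simeq M_1(D)^\vee\otimes M_1(D).$$
By Lemma 1.4, $\rho(N)=\operatorname{End}(T_\ell J)=H$. For $F=K$ or $F=K'$, (1.1) and Galois descent give
$$\operatorname{Hom}(M(\operatorname{Spec}F),N)=\operatorname{End}_F(J)\otimes\mathbf Z_\ell=H^{\operatorname{Gal}(K'/F)}.$$
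So $\rho:\operatorname{Hom}(P,N)\to\operatorname{Hom}_G(\rho(P),H)$ is bijective. As $P$ and $N$ are self-dual, so is $\rho:\operatorname{Hom}(N,P)\to\operatorname{Hom}_G(H,\rho(P))$.

The hypothesis therefore provides morphisms $a:P\to N$ and $b:N\to P$ with $\rho(ab)=1$. The morphisms $aba$ and $a$ have the same realisation, hence are equal. Thus $1-ab$ is an idempotent of $N$ with zero realisation. Since $N\otimes\mathbf L$ is a summand of $M(D\times D)$, Lemma 1.3 gives $ab=1$. $\square$

**1.6. Corollary.** *Under the same hypotheses, $M(D^n)$ is built from $M(D)\oplus M(D_{K'})$ for every $n$. Here $D_{K'}$ is viewed as a $K$-variety.*

**Proof.** Put $P'=M(\operatorname{Spec}K')$. The motives built from $M(D)\oplus M(D_{K'})$ are those built from
$$\mathbf 1\oplus P'\oplus M_1(D)\oplus\bigl(P'\otimes M_1(D)\bigr).$$
By Proposition 1.5 and the isomorphism $P'\otimes P'\simeq P'^{\,\oplus |G|}$, this class is stable under tensoring with $M_1(D)$. It is therefore stable under tensoring with $M(D)$. $\square$

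## 2. Abelian varieties and the shape of the motive

**2.1. Lemma.** *For a smooth projective $k$-variety $X$, the following are equivalent:*

*(i) $X\in S(k)$.*

*(ii) For every $\ell\neq p$, the motive of $X$ with coefficients in $\mathbf Z_\ell$ is built from $M(E)$.*

*(iii) There are an integer $r\ge0$ and finitely many homogeneous integral classes $\beta_j\in CH^*(X\times E)$, $\alpha_j\in CH^*(E\times X)$ such that*
$$p^r\Delta_X=\sum_j\alpha_j\circ\beta_j.\tag{2.1}$$

**Proof.** Let $V$ be the quotient of the integral group $CH^*(X\times X)$ by the subgroup generated by all composites $\alpha\circ\beta$ through $E$. Let $\delta\in V$ be the class of the diagonal.

For a flat $\mathbf Z$-algebra $\Lambda'$, the motive of $X$ with coefficients in $\Lambda'$ is built from $M(E)$ exactly when $\delta$ vanishes in $V\otimes\Lambda'$. So each of the three conditions says that $\delta$ is killed by a power of $p$. $\square$

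**2.2. Theorem.** *The class $S(k)$ is stable under products. It contains every abelian variety $k$-isogenous to a power of $E$, and every curve whose Jacobian is of this kind.*

**Proof.** We check condition (ii) of Lemma 2.1.

Corollary 1.6, with $D=E$ and $K'=K=k$, shows that $M(E^n)$ is built from $M(E)$. This gives stability under products.

Let $A$ be isogenous to $E^g$. By Lemma 1.4, some homomorphism $f:E^g\to A$ is bijective on $\ell$-torsion. It is an isogeny of degree prime to $\ell$. Since $f_*f^*=\deg f$, the motive $M(A)$ is a summand of $M(E^g)$.

Finally, if the Jacobian of $D$ is isogenous to $E^g$, then $M_1(D)\simeq M_1(E)^g$ over $\mathbf Z_\ell$, by (1.1) and Lemma 1.4. $\square$

For a projective right $R$-module $P=\varepsilon R^n$, with $\varepsilon$ an idempotent matrix, we write $P\otimes_RM_1(E)$ for the image of $\varepsilon$ in $M_1(E)^n$. The *rank* of $P$ is the dimension of $P\otimes\mathbf Q$ over the division algebra $R\otimes\mathbf Q$.

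**2.3. Theorem.** *Every $X\in S(k)$ has a decomposition as in Theorem 2.*

**Proof.** The coefficients are now $\Lambda$. Put $N_{2i}=\mathbf L^i$ and $N_{2i+1}=M_1(E)\otimes\mathbf L^i$. We have
$$CH_a(M_1(E))=0\ \ (a\ne0),\qquad CH^a(M_1(E))=0\ \ (a\neq1),\qquad CH^a(M_1(E)^{\otimes2})=0\ \ (a\le0).$$
With the duality (1.1), these give $\operatorname{Hom}(N_w,N_{w'})=0$ for $w>w'$.

By hypothesis, $M(X)$ is the image of an idempotent $e$ of a finite sum $\bigoplus_wN_w^{r_w}$. The endomorphism ring of this sum is triangular. So the diagonal part $e_0$ of $e$ is an idempotent, congruent to $e$ modulo a nilpotent ideal. The unit $ee_0+(1-e)(1-e_0)$ conjugates $e_0$ into $e$. Hence $M(X)$ is a direct sum of summands of the $N_w^{r_w}$.

For even $w$, such a summand corresponds to a projective $\Lambda$-module, which is free. For odd $w$, it corresponds to a projective $R$-module. The ranks are read off from $\ell$-adic cohomology. In particular the terms with $w<0$ vanish. $\square$

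## 3. Fermat hypersurfaces

In this section $k=\mathbf F_{q^2}$, and $m\ge2$ divides $q+1$. The curve $E$ has Frobenius $-q$; such a curve exists by [Wa, Th. 4.1], and $\operatorname{End}_k(E)$ has rank $4$ by [T2]. The coefficients are again $\mathbf Z_\ell$.

### Varieties spanned by $E$

The proof passes through open and singular varieties. We handle them with a variant of the Chow Künneth property of [To1].

Let $\mathcal V$ be the category of smooth projective $k$-varieties, with correspondences of all degrees as morphisms. A quasi-projective $k$-scheme $Y$ defines a contravariant additive functor on $\mathcal V$,
$$\Phi_Y(T)=CH_*(T\times Y)\otimes\mathbf Z_\ell .$$
The usual formula for composing $\beta\in CH_*(T\times Z)$ with $\alpha\in\Phi_Y(Z)$ makes sense, because $T\times Z$ is smooth and $Z$ is proper [Fu, §§8.1, 16.1]. Proper push-forward and flat pull-back in $Y$ are natural transformations.

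**3.1. Definition.** A contravariant additive functor $\Phi$ on $\mathcal V$ is *spanned* if, for every $T$, each element of $\Phi(T)$ is a finite sum $\sum\alpha_j\circ\beta_j$ with $\alpha_j\in\Phi(E)$ and $\beta_j\in\mathcal V(T,E)$. A scheme $Y$ is *spanned* if $\Phi_Y$ is.

Sums and quotients of spanned functors are spanned. So are extensions, as one sees by lifting the $\alpha_j$.

**3.2. Lemma.**

*a) A smooth projective $Y$ is spanned if and only if $M(Y)$ is built from $M(E)$.*

*b) An open subscheme of a spanned scheme is spanned. If a closed subscheme of $Y$ and its complement are spanned, so is $Y$.*

*c) $Y\times\mathbf A^1$ is spanned if and only if $Y$ is.*

*d) If $Y'\to Y$ is finite flat of constant degree prime to $\ell$ and $Y'$ is spanned, so is $Y$.*

*e) If $Y'\to Y$ is a $\mathbf G_m$-torsor over a smooth $Y$ and $Y'$ is spanned, so is $Y$.*

**Proof.** In a), both conditions say that $\Delta_Y$ is a sum of composites through $E$. Part b) follows from the localisation sequence, c) from homotopy invariance, and d) from the surjectivity of push-forward.

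In e), let $h$ be the Chern class of the torsor. Then $\Phi_{Y'}=\Phi_Y/h\Phi_Y$. This functor surjects onto each $h^i\Phi_Y/h^{i+1}\Phi_Y$, and $h$ is nilpotent. $\square$

### A family of Artin–Schreier curves

Choose $c\in k^*$ with $c^q=-c$. Let $C$ be the smooth projective model of
$$y^p-y=c\,z^m .$$
It has a single point at infinity, which we take as base point.

The Hermitian curve $v^q+v=w^{q+1}$ maps onto $C$ by
$$z=w^{(q+1)/m},\qquad y=t+t^p+\dots+t^{q/p},\quad\text{where } t=-cv.$$
Indeed $y^p-y=t^q-t=c(v^q+v)$. The Hermitian curve has genus $q(q-1)/2$ and $q^3+1$ rational points, so all its Frobenius eigenvalues equal $-q$. The same then holds for $C$. By [T2], the Jacobian $J_C$ is $k$-isogenous to a power of $E$. Hence $C$ is spanned, by Theorem 2.2.

Let $G=\mu_m(k)$, a cyclic group of order $m$. Let $\tilde B=\mathbf G_m$, with coordinate $u$. Make $G$ act on $C\times\tilde B$ by $(z,y,u)\mapsto(\zeta z,y,\zeta u)$. The quotient
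$$\mathcal C=(C\times\tilde B)/G\longrightarrow B=\tilde B/G$$
is a smooth projective family of curves with a section at infinity. In the coordinates $s=cu^m$ and $x=z/u$, the complement of this section is
$$\mathcal C^\circ:\quad y^p-y=s\,x^m,\qquad s\ne0 .$$

**3.3. Proposition.** *For every $n\geq 1$, the $n$-fold fibre power $\mathcal Y=\mathcal C\times_B\dots\times_B\mathcal C$ is spanned.*

**Proof.** Put $\mathcal Z=\mathcal C\sqcup(C\times\tilde B)$, which is smooth and projective over $B$. We proceed in three steps.

1) *$\mathcal Z$ is spanned.* The scheme $C\times\tilde B$ is open in $C\times\mathbf A^1$. The open subset $x\ne0$ of $\mathcal C^\circ$ is isomorphic, through $(x,y)$, to an open subset of $\mathbf A^2$. Its complement in $\mathcal C$ consists of $p+1$ copies of $\mathbf G_m$. Now apply Lemma 3.2 a), b) and c).

2) *The generic fibre.* Put $K=k(s)$, $K'=k(u)$ and $D=\mathcal C_K$. The curve $D$ is the twist of $C_K$ by the $G$-torsor $K'/K$. All geometric endomorphisms of $J_C$ are defined over $k$. So, for a suitable identification $\operatorname{Gal}(K'/K)=G$, the module $H$ of Proposition 1.5 is $\operatorname{End}(T_\ell J_C)$ with $G$ acting by conjugation.

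The $G$-cover $y:C\to\mathbf P^1$ is branched over $\mathbf F_p\cup\{\infty\}$, and is totally ramified there. By Lemma A.1, $H$ is a summand of the sum of a trivial module and a free module. Corollary 1.6 then shows that $M(\mathcal Y_K)$ is built from $M(\mathcal Z_K)$. Write
$$\Delta_{\mathcal Y_K}=\sum_j a_j\circ b_j,$$
where $b_j$ is a correspondence from $\mathcal Y_K$ to $\mathcal Z_K$, and $a_j$ one from $\mathcal Z_K$ to $\mathcal Y_K$.

3) *Extension over $B$.* By taking closures, extend the $a_j$ and $b_j$ to relative correspondences over $B$, in the sense of [DM, §1]. Then
$$\nu=\Delta_{\mathcal Y/B}-\sum_ja_j\circ b_j$$
vanishes on the generic fibre. So $\nu=\sum_t i_{t*}\nu_t$, where the $i_t$ are the inclusions of finitely many closed fibres of $\mathcal Y\times_B\mathcal Y$.

These fibres are disjoint and have trivial normal bundle, so $i_t^*\nu=0$. The projection formula gives
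$$\nu\circ\nu=\sum_ti_{t*}(i_t^*\nu\circ\nu_t)=0 .$$
Hence $\sum a_j\circ b_j$ is invertible.

Relative correspondences act on the groups $\Phi_{\mathcal Y}(T)$ and $\Phi_{\mathcal Z}(T)$, naturally in $T$. Thus the $a_j$ exhibit $\Phi_{\mathcal Y}$ as a quotient of a finite sum of copies of $\Phi_{\mathcal Z}$. We conclude by step 1). $\square$

### From the family to the hypersurface

**3.4. Theorem.** *For every $d\ge1$, the hypersurface $X=X^d_m$ belongs to $S(k)$.*

**Proof.** By Lemmas 2.1 and 3.2 a), it is enough to show that $X$ is spanned, for each $\ell\neq p$. Put $n=d+2$ and $f=\sum x_i^m$. Let $\hat X\subset\mathbf A^n$ be the cone $f=0$, and $U$ its complement. Consider
$$W=\{(s,x,y)\in\mathbf A^1\times\mathbf A^n\times\mathbf A^1\ :\ y^p-y=s\,f(x)\}.$$

We first cut $W$ along $s=0$. The $n$-fold fibre power of $\mathcal C^\circ$ is given by the equations $y_i^p-y_i=sx_i^m$. It is open in $\mathcal Y$, hence spanned. Setting $y=\sum y_i$ makes it an étale cover of degree $p^{n-1}$ of the open subset $s\neq0$ of $W$. The closed subset $s=0$ is $\mathbf F_p\times\mathbf A^n$. By Lemma 3.2 b), c) and d), $W$ is spanned.

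We now cut $W$ along $f=0$. The closed piece $W_0$ and the open piece $W_1$ are
$$W_0=\mathbf A^1\times\hat X\times\mathbf F_p,\qquad W_1\simeq U\times\mathbf A^1,$$
the last isomorphism being given by $(x,y)$. The group $\mathbf F_p$ acts on $W$ by translating $y$. Bloch's localisation sequence [Bl]
$$CH_*(T\times W_1,1)\otimes\mathbf Z_\ell\to\Phi_{W_0}(T)\to\Phi_W(T)\to\Phi_{W_1}(T)$$
is exact and equivariant. By homotopy invariance, the two outer terms are pulled back from $T\times U$, so $\mathbf F_p$ acts trivially on them.

Apply the idempotent $\varepsilon=1-\frac1p\sum_{g\in\mathbf F_p}[g]$ of $\mathbf Z_\ell[\mathbf F_p]$. It kills the outer terms, so push-forward is an isomorphism of functors
$$\varepsilon\Phi_{W_0}\xrightarrow{\ \sim\ }\varepsilon\Phi_W .$$
The right side is a quotient of $\Phi_W$, hence spanned. The left side is a sum of $p-1$ copies of $\Phi_{\hat X}$. So $\hat X$ is spanned, and so is $\hat X-\{0\}$. The latter is a $\mathbf G_m$-torsor over $X$, and Lemma 3.2 e) finishes the proof. $\square$

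Theorem 1 b) over a larger field follows by base change.

## 4. Chow groups and K-theory

Recall that $CH^n(X,j)=H^{2n-j}(X,\mathbf Z(n))$ for smooth $X$.

**4.1. Proposition.** *Let $k$ be finite and $X\in S(k)$. For $i\le2n$, the $\Lambda$-module $H^i(X,\mathbf Z(n))\otimes\Lambda$ is finitely generated, and the cycle map*
$$H^i(X,\mathbf Z(n))\otimes\mathbf Z_\ell\to H^i_{\text{ét}}(X,\mathbf Z_\ell(n))$$
*is bijective for every $\ell\ne p$.*

**Proof.** The cycle map is natural in the motive, and Tate twists preserve $2n-i$. By Theorem 2.3 we may take $X=E$. This case is well known, and we recall why.

For $n\le0$ it is clear. For $n=1$ the nonzero groups are $k^*$ and $\operatorname{Pic}(E)$, and we use the Kummer sequence and $\operatorname{Br}(E)=0$.

For $n\ge2$ the motivic groups are torsion, by Harder [Ha]. So the left side is $H^{i-1}(E,\mathbf Q_\ell/\mathbf Z_\ell(n))$. The right side is the étale version of this group, since $H^*_{\text{ét}}(E,\mathbf Q_\ell(n))=0$. The two agree for $i\le n+1$, by the norm residue theorem [Vo]. Both vanish for $i>n+1$, for reasons of dimension. Finally, they are finite, and zero for almost all $\ell$, because Frobenius acts on $H^a(E_{\bar k},\mathbf Z_\ell(n))$ by $\pi^{a-2n}\ne1$. $\square$

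**4.2. Corollary.** *The conclusions of Corollary 1 hold for $k$ finite and $X\in S(k)$.*

**Proof.** By Theorem 2.3, $H^a(X_{\bar k},\mathbf Z_\ell)$ is free, and the geometric Frobenius acts on it by $\pi^a$. With $\Gamma=\operatorname{Gal}(\bar k/k)$ and $i=2n-j$, we have an exact sequence
$$0\to H^{i-1}(X_{\bar k},\mathbf Z_\ell(n))_\Gamma\to H^i_{\text{ét}}(X,\mathbf Z_\ell(n))\to H^i(X_{\bar k},\mathbf Z_\ell(n))^\Gamma\to0 .$$
The left term is $\bigl(\mathbf Z_\ell/(\pi^{j+1}-1)\bigr)^{b_{i-1}}$. The right term is $\mathbf Z_\ell^{b_{2n}}$ for $j=0$, and zero for $j>0$. A finitely generated $\Lambda$-module is determined by its tensor products with the $\mathbf Z_\ell$. So Proposition 4.1 gives the two formulas.

For fixed $j$, the group $CH^n(X,j)$ vanishes when $n>\dim X+j$. The motivic spectral sequence [FS] therefore gives $K_j(X)$ a finite filtration whose quotients are subquotients of the $CH^n(X,j)$. The assertions on K-theory follow. $\square$

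**4.3. Corollary.** *Let $X\in S(k)$ and let $K$ be an extension of $k$.*

*a) For every $i$,*
$$CH_i(X_K)\otimes\Lambda\simeq\Lambda^{b_{2i}}\oplus P_i\otimes_R\bigl(E(K)\otimes\Lambda\bigr).$$
*This is a finitely generated $\Lambda$-module if $K$ is a finitely generated field.*

*b) If $K$ is algebraically closed, a fixed power of $p$ multiplies every numerically trivial cycle on $X_K$ into an algebraically trivial one.*

*c) If $K$ is algebraically closed and $N$ is prime to $p$, then*
$$H^a_{\mathrm{Zar}}(X_K,\mathcal H^b(\mathbf Z/N))=0\quad\text{for } b\ge a+2.$$

Here $\mathcal H^b$ is the Zariski sheaf attached to étale cohomology. The case $a=0$ of c) is unramified cohomology.

**Proof.** Part a) follows from Theorem 2.3 and the Mordell–Weil–Lang–Néron theorem.

For b), use (2.1). If $z$ is numerically trivial, so is each $\beta_{j*}z$. On the curve $E_K$ this implies that $\beta_{j*}z$ is algebraically trivial. Hence so is $p^rz=\sum\alpha_{j*}\beta_{j*}z$.

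The groups in c) are Chow groups with coefficients in a cycle module [Ro]. Correspondences act on them and preserve $b-a$. On $E_K$ the sheaf $\mathcal H^b$ vanishes for $b\ge2$. We conclude by (2.1) again. $\square$

A smooth projective variety $X$ with a rational point has an integral decomposition of the diagonal exactly when it is *universally $CH_0$-trivial*. This means that the group $A_0(X_K)$ of zero-cycle classes of degree $0$ vanishes for every extension $K$ of the base field.

**4.4. Corollary.** *Let $X=X_m^d$ be as in Theorem 1 b), with $d\ge2$. Then $A_0(X_K)$ is $p$-primary torsion for every $K\supset k$. If $p>m$, then $X$ is universally $CH_0$-trivial if and only if $m\le d+1$.*

**Proof.** The variety $X$ has a rational point, since $-1$ is a $(q+1)$-th power in $\mathbf F_{q^2}$. We have $b_0=1$ and $b_1=0$, so $CH_0(X_K)\otimes\Lambda\simeq\Lambda$ by Corollary 4.3 a). This proves the first claim.

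Suppose $m\le d+1$. Then $m!$ kills $A_0(X_K)$, by the following argument of Roitman (see [CL]). Let $x\in X(K)$. The lines of $\mathbf P^{d+1}$ through $x$ form a $\mathbf P^d$. Those which have contact of order at least $m$ with $X$ at $x$ are defined by equations of degrees $1,\dots,m-1$. As $m-1\le d$, their locus carries a zero-cycle of degree $(m-1)!$.

For each such line, contained in $X$ or not, the intersection class with $X$ is $m\,x$. It is also $h^d$, where $h$ is the hyperplane class. Hence $m!\,x=(m-1)!\,h^d$. Applying this over finite extensions of $K$ and pushing forward, we get
$$m!\,z=(m-1)!\,\deg(z)\,h^d$$
for every zero-cycle $z$. If $p>m$, then $p$ and $m!$ are coprime, so $A_0(X_K)=0$.

Suppose $m\ge d+2$. Then $H^0(X,\Omega^d)\ne0$, and $X$ is not universally $CH_0$-trivial, by [To2, Lemma 2.2]. $\square$

## 5. Outlook

Two things separate Corollary 1 from the full conjecture of Bass for these varieties.

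The first is the prime $p$. It has to be inverted in Theorem 2, since otherwise the Fermat hypersurfaces of general type would be universally $CH_0$-trivial. Relation (2.1) shows that each $CH^n(X,j)$ maps to a finite sum of higher Chow groups of $E$ with kernel killed by $p^r$. We do not prove that this kernel is finite.

The second is the base field. Suppose that $X$ is defined over a finite field $k_0$ and enters $S(k)$ only after an extension of degree $N$. A transfer argument gives finite generation over $k_0$ after inverting $pN$. At the primes dividing $N$, Proposition 1.5 applies to some twisted forms. It does not apply to all of them, because an endomorphism lattice need not be a summand of a permutation module.

## Appendix A. The Tate module of a cyclic cover

**A.1. Lemma.** *Let $C\to\mathbf P^1$ be a connected Galois cover over an algebraically closed field of characteristic $p$, with cyclic group $G$ of order $m\geq 2$ prime to $p$. Suppose that it is totally ramified over each of its $r+1$ branch points. Let $T$ be the $\ell$-adic Tate module of the Jacobian of $C$, with $\ell\ne p$. Then the $G$-module $\operatorname{End}_{\mathbf Z_\ell}(T)$ is a direct summand of the sum of a trivial module and a free module, both free of finite rank over $\mathbf Z_\ell$.*

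**Proof.** Put $\sigma=\sum_{g\in G}g$ and $A=\mathbf Z_\ell[G]/(\sigma)$. Let $I\subset\mathbf Z_\ell[G]$ be the augmentation ideal. We first show that $T\simeq A^{r-1}$.

By [SGA1, XIII, 2.12], the prime-to-$p$ fundamental group of the complement of the branch points is the corresponding completion of
$$F=\langle\gamma_0,\dots,\gamma_r\mid\gamma_0\cdots\gamma_r=1\rangle,$$
where the $\gamma_i$ generate inertia groups. By hypothesis, the image $g_i$ of each $\gamma_i$ generates $G$. Let $F'$ be the kernel of $F\to G$. Then $T$ is the quotient of $F'^{\,\mathrm{ab}}\otimes\mathbf Z_\ell$ by the classes of the $\gamma_i^m$. These are the loops around the punctures of the associated topological cover. Their sum is zero, so we may omit $\gamma_0^m$.

View $F'$ as the fundamental group of a $G$-cover of a bouquet of $r$ circles. This gives
$$F'^{\,\mathrm{ab}}\otimes\mathbf Z_\ell=\ker\bigl(\mathbf Z_\ell[G]^r\to I\bigr),\qquad e_i\mapsto g_i-1,$$
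with $\gamma_i^m$ corresponding to $\sigma e_i$. Hence $T=\ker(A^r\to I)$. Now $I$ is a free $A$-module with basis $g_1-1$. Therefore $T\simeq A^{r-1}$.

The $\mathbf Z_\ell$-dual of $A$ is $I$. So $\operatorname{End}(T)$ is a sum of copies of $I\otimes_{\mathbf Z_\ell}A$, with the diagonal action. Consider the exact sequences
$$0\to I\otimes A\to\mathbf Z_\ell[G]\otimes A\to A\to0,\qquad 0\to\mathbf Z_\ell\xrightarrow{\ \sigma\ }\mathbf Z_\ell[G]\to A\to0 .$$
Their middle terms are free $\mathbf Z_\ell[G]$-modules, of ranks $m-1$ and $1$. Schanuel's lemma gives
$$(I\otimes A)\oplus\mathbf Z_\ell[G]\simeq\mathbf Z_\ell\oplus\mathbf Z_\ell[G]^{m-1}.$$
This is the classical fact that $I$ is endotrivial, and it proves the lemma. $\square$
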